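# Neutrino emission from crystalline color superconductors with many plane waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the direct Urca emissivity of quark matter in the Larkin-Ovchinnikov-Fulde-Ferrell (LOFF) phase for condensates made of any number of plane waves. In the high density limit the rate reduces to a one-dimensional correlation function along quark trajectories. We evaluate it through second order in the gaps as a sum of elementary functions over pairing rings, and apply the result to the CubeX and 2Cube45z crystals. In centrosymmetric crystals the band edges of up and down quasiparticles coincide. The emissivity then exceeds that of unpaired matter at first order in the gap, and in the two-flavor case it behaves as $T^6\ln(\Delta/T)$ until $1/\mu$ corrections cut off the logarithm. For one plane wave we obtain formulas exact in the gap. They show that the blue channel, previously thought to dominate, is closed at the parameters used in the literature.

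## I. Introduction

A compact star with a quark core loses heat mainly through the direct Urca reactions $d\to u+e^-+\bar\nu_e$ and $u+e^-\to d+\nu_e$. For free massless quarks the Fermi momenta in these reactions are collinear and the matrix element vanishes. Interactions remove this degeneracy and give an emissivity $\varepsilon_\nu\propto\alpha_sT^6$ [1].

Cold quark matter is expected to be a color superconductor. When the Fermi surfaces are sufficiently split, the pairs can carry momentum and the LOFF phase results [2,3]. The Ginzburg-Landau analysis favors condensates with many plane waves: a cube of wave vectors for two flavors [4], and the CubeX and 2Cube45z structures for three [5].

Anglani, Mannarelli, Nardulli and Ruggieri [6] computed the emissivity numerically for one plane wave per pairing channel. They found $\varepsilon_\nu\propto T^6$ and a specific heat $C\propto T$, with the largest emission from blue quarks. They argued that the scaling laws should hold for any crystal, and left that calculation open. The review [3] reports the same single-wave result, while the cooling simulations of Ref. [7] use a phenomenological rate. Specific heats of two-flavor crystals were studied in Ref. [8].

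Some of the ideas used below have appeared in other settings. Spatial modulation opens the Urca phase space in nuclear pasta [9] and in chiral density waves [10]; a LOFF pion condensate is treated in Ref. [11]. Homogeneous gapless pairing can raise the rate [12], and slow quasiparticles can change its temperature dependence [13].

In this paper we obtain the coefficient of the emissivity for crystals with many waves. The general formula is Eq. (10), and its explicit evaluation is Eq. (18). The rate depends on the crystal through the number of waves and through those pairing rings that are shared by up and down quarks. We also correct the single-wave result of Ref. [6].

As in that work, we use the mean field approximation, the limit $\mu\to\infty$ and the bare weak vertex, and we omit strange quark decays. Within this model Eqs. (10), (12) and (13) hold to all orders in the gaps. Equation (18) is an asymptotic expansion for small gaps, whose remainder we estimate by power counting.

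Section II describes the quasiparticles. The emissivity is computed in Section III and the specific heat in Section IV. Section V deals with $1/\mu$ corrections and Section VI with cooling. Section VII contains our conclusions, and the Appendix gives the integrals.

## II. Neutral LOFF quark matter with many plane waves

We take the condensate

$$\langle\psi_{\alpha i}C\gamma_5\psi_{\beta j}\rangle\propto\sum_{I=2,3}\Delta_I(\mathbf r)\,\epsilon_{\alpha\beta I}\epsilon_{ijI},\qquad \Delta_I(\mathbf r)=\Delta_I\sum_{a=1}^{P_I}e^{2i\mathbf q_I^a\cdot\mathbf r}. \tag{1}$$

Here $\Delta_3$ pairs $u$ with $d$, and $\Delta_2$ pairs $u$ with $s$. Before pairing, neutrality gives $p_F^d-p_F^u=p_F^u-p_F^s=2\delta$, with $\delta=m_s^2/8\mu$. All wave vectors have length $q=\eta\delta$, where [4,5]

$$\ln\frac{q_+}{q_-}=2\eta,\qquad q_\pm=q\pm\delta,\qquad \eta\simeq1.1997. \tag{2}$$

We describe Fermi liquid effects by one parameter,

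$$\kappa=\mu_e-(p_F^d-p_F^u)=\mu_e-2\delta\ \ge0. \tag{3}$$

It vanishes for free quarks and is of order $\alpha_s\mu_e$ in QCD.

For $\mu\to\infty$, a quark of species $A$ moving along the unit vector $\mathbf n$ mixes only with holes of quarks moving along $-\mathbf n$. Its amplitude obeys the Andreev equations [14]

$$(-i\partial_s-\nu_A)\phi_A+\sum_B\Delta_{AB}\chi_B=E\phi_A,\qquad (i\partial_s+\nu_B)\chi_B+\sum_A\Delta^*_{AB}\phi_A=E\chi_B. \tag{4}$$

The coordinate $s$ runs along the line $\mathbf r_0+s\mathbf n$, and $(\nu_u,\nu_d,\nu_s)=(0,2\delta,-2\delta)$. The matrix $\Delta_{AB}$ couples $u_r$–$d_g$ and $u_g$–$d_r$ through $\Delta_3(\mathbf r)$. It couples $u_r$–$s_b$ and $u_b$–$s_r$ through $\Delta_2(\mathbf r)$. The quarks $d_b$ and $s_g$ are unpaired.

Consider first a single wave coupling $A$ to $B$, at $E=0$. With $\phi_A\propto e^{i(\nu_A+y)s}$, Eq. (4) gives

$$y(y+2x)+\Delta^2=0,\qquad x=\tfrac12(\nu_A-\nu_B)-\mathbf q\cdot\mathbf n. \tag{5}$$

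A nonzero energy replaces $x$ by $x+E$.

It is convenient to set $(X,Y)=(x,-y)$ for a down quark and $(X,Y)=(-x,y)$ for an up quark. Then

$$X=\begin{cases}\delta-\mathbf q_3\cdot\mathbf n & d\text{ paired with }u,\\ \delta+\mathbf q_3\cdot\mathbf n & u\text{ paired with }d,\\ \mathbf q_2\cdot\mathbf n-\delta & u\text{ paired with }s.\end{cases} \tag{6}$$

In all three cases $Y^2-2XY+\Delta^2=0$. The circle $X=0$ on the Fermi sphere is the *pairing ring*, and there are no gapless modes in the band $|X|<\Delta$ around it.

Outside the band there are two gapless modes. We normalize them to unit flux, $\big||\phi|^2-|\chi|^2\big|=1$, and define the weight $Z=|\phi|^2$. This is the squared Bogoliubov coefficient divided by the quasiparticle speed. With $w=\sqrt{X^2-\Delta^2}$,

$$Y_\pm=X\mp w\,\mathrm{sgn}X,\qquad Z_\pm=\frac12\Big(\frac{|X|}{w}\pm1\Big)=\frac{\Delta^2}{|Y_\pm^2-\Delta^2|}. \tag{7}$$

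Three identities follow:

$$\sum_\pm Z=\frac{|X|}{w},\qquad \sum_\pm ZY=\frac{\Delta^2\,\mathrm{sgn}X}{w},\qquad Z\,|dX|=\frac{\Delta^2}{2Y^2}|dY|. \tag{8}$$

## III. Neutrino emissivity

### A. General formula

Near the Fermi surface the charged current is $2\sum_{\alpha,\mathbf n}n^\mu u^\dagger_{\alpha\mathbf n}d_{\alpha\mathbf n}$, with left-handed fields and $n^\mu=(1,\mathbf n)$. Its correlator has a normal contraction, which is diagonal in color. It also has an anomalous contraction [12], which connects red quarks at $\mathbf n$ with green quarks at $-\mathbf n$.

The neutrino momentum is of order $T$ and can be dropped from the quark correlator. Averaging over its direction leaves the lepton tensor

$$\ell^{\mu\nu}\propto e^\mu t^\nu+t^\mu e^\nu-g^{\mu\nu}+i\epsilon^{\mu\nu\rho\sigma}e_\rho t_\sigma,$$

where $e=(1,\hat{\mathbf p}_e)$ and $t=(1,\mathbf 0)$. The normal term contains $\ell^{\mu\nu}n_\mu n_\nu\propto2(1-\mathbf n\cdot\hat{\mathbf p}_e)$.

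The anomalous term contains $\ell^{\mu\nu}n_\mu\bar n_\nu$ with $\bar n=(1,-\mathbf n)$. The symmetric part is $(1-\mathbf n\cdot\hat{\mathbf p}_e)+(1+\mathbf n\cdot\hat{\mathbf p}_e)-2=0$. The antisymmetric part vanishes because $n+\bar n=2t$. Hence the colors add incoherently in any crystal.

Let $H$ be the operator in Eq. (4), and let $\rho_A(s,s';E)=2\pi\langle s|\delta(E-H)|s'\rangle_{AA}$. Define $S_\alpha$ by

$$\overline{\rho_{d_\alpha}(s,0;E_1)\,\rho_{u_\alpha}(0,s;E_3)}=\int dp\;S_\alpha(p)\,e^{ips}, \tag{9}$$

where the bar is the average over $\mathbf r_0$. Different lines decouple. The sum over transverse momenta gives $\mu^2d\Omega_{\mathbf n}/(2\pi)^2$, and only the longitudinal momentum of the electron enters $S_\alpha$.

The spin sum of the squared amplitude, divided by $\prod_i2E_i$, is $8G^2(1-\mathbf n\cdot\hat{\mathbf p}_\nu)(1-\mathbf n\cdot\hat{\mathbf p}_e)$, with $G=G_F\cos\theta_c$. Including a factor of 2 for electron capture, the golden rule gives

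$$\begin{aligned}\varepsilon_\nu=16G^2\sum_\alpha\int&\frac{\mu^2d\Omega_{\mathbf n}dE_1dE_3}{(2\pi)^3}\,\frac{\mu_e^2d\Omega_edE_4}{(2\pi)^3}\,\frac{4\pi E_2^3dE_2}{(2\pi)^3}\;2\pi\delta(E_1-E_2-E_3-E_4)\\&\times n_F(E_1)n_F(-E_3)n_F(-E_4)\,(1-\mathbf n\cdot\hat{\mathbf p}_e)\,S_\alpha(\mu_e\mathbf n\cdot\hat{\mathbf p}_e).\end{aligned}$$

The thermal weight integrates to $457\pi^6T^6/5040$ [1]. Changing variable to $p=\mu_e\mathbf n\cdot\hat{\mathbf p}_e$, we obtain

$$\boxed{\;\varepsilon_\nu=\frac{457\pi}{840}\,G^2\mu^2T^6\,R,\qquad R=\frac13\sum_\alpha R_\alpha,\qquad R_\alpha=\Big\langle\int dp\;W(\mu_e-p)\,S_\alpha(p)\Big\rangle\;} \tag{10}$$

Here $W(\lambda)=\lambda$ for $0<\lambda<2\mu_e$, and $W=0$ otherwise. The brackets average over $\mathbf n$ and over the normalized thermal weight. One can set $E_1=E_3=0$ whenever the resulting angular integral converges.

Equation (10) holds for any $\Delta_I(\mathbf r)$, periodic or not. In unpaired matter $S_\alpha=\delta(p-2\delta)$ and $R=\kappa$. Iwamoto's rate, in the form used in Ref. [6], corresponds numerically to $\kappa=4\alpha_s\mu_e/3\pi$.

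When the gapless modes are those of Eq. (7), the formula becomes

$$R_\alpha=\Big\langle\sum Z_dZ_u\,W(\kappa+Y_d+Y_u)\Big\rangle . \tag{11}$$

The sum runs over pairs of modes. An unpaired quark has one mode, with $Z=1$ and $Y=0$.

### B. One plane wave

**Blue quarks.** The quark $d_b$ is unpaired, and for $u_b$ the variable $X$ is uniformly distributed in $[-q_+,q_-]$. At $\kappa=0$ only $Y>0$ contributes, which requires $X>\Delta_2$. The last identity in Eq. (8) then gives

$$R_b=\frac{\Delta_2^2}{2q}\,\operatorname{arccosh}\Big(\frac{q_-}{\Delta_2}\Big)\,\theta(q_--\Delta_2)\qquad(\kappa=0). \tag{12}$$

The three-flavor model of Ref. [6] has $\kappa=0$, $\delta=17.5$ MeV and $\Delta_2\simeq6$ MeV. Since $q_-=3.5$ MeV, **the blue channel is closed**. Pairing with strange quarks lowers the gapless momenta of $u_b$, so that $p_d-p_u>\mu_e$ everywhere.

The different conclusion of Ref. [6] can be traced to the angle $\theta_{34}$ between the up quark and the electron. There it is computed from momenta that include an auxiliary shift by $\mathbf q$. At $\Delta=0$ and large $\mu$, the blue integrand of that paper gives $1-\cos\theta_{34}=2q\cos\vartheta/\mu_e$. The correct value is zero, since $\mathbf q$ has no effect without a condensate.

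**Red and green quarks for $\Delta_2=0$.** Put $\xi=\mathbf q\cdot\mathbf n$, so that $X_d=\delta-\xi$ and $X_u=\delta+\xi$. Assume $\Delta\equiv\Delta_3<\delta$.

For $|\xi|<\delta-\Delta$ all four pairs of modes are allowed, because $0<Y<2X$ for each quark. By Eq. (8) the integrand of Eq. (11) is

$$\frac{\kappa(\delta^2-\xi^2)+2\delta\Delta^2}{w_dw_u},\qquad w_d^2w_u^2=[(\delta-\Delta)^2-\xi^2]\,[(\delta+\Delta)^2-\xi^2].$$

If $q<\delta+\Delta$, there is no other direction in which both quarks are gapless. Integrating over $\xi$,

$$R_r=R_g=\frac1q\left[\frac{2\delta\Delta^2+\kappa\delta^2}{\delta+\Delta}\,\mathsf K-\kappa(\delta+\Delta)(\mathsf K-\mathsf E)\right]. \tag{13}$$

Here $\mathsf K$ and $\mathsf E$ are the complete elliptic integrals of modulus $(\delta-\Delta)/(\delta+\Delta)$.

At $\kappa=0$, Eq. (13) also holds for $q>\delta+\Delta$. Indeed, for $|\xi|>\delta+\Delta$ one has $Y_d+Y_u=2\delta\pm w_d\pm w_u$ and

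$$|w_u-w_d|=\frac{4\delta|\xi|}{w_u+w_d}>2\delta,$$

so $W$ vanishes for all four pairs. For small gap Eq. (13) gives

$$R_r=R_g\simeq\frac{\Delta^2}{q}\ln\frac{4\delta}{\Delta}\qquad(\kappa=0). \tag{14}$$

### C. Many plane waves

Let $\Delta_2$, $\Delta_3$ and $\kappa$ be of a common order $h\ll q_-$. We make three assumptions:

- Distinct rings are either disjoint or cross transversally.
- No $\mathbf q_2^a$ is antiparallel to a $\mathbf q_3^b$. This configuration is energetically disfavored [5].
- If some $\mathbf q_2^a$ equals some $\mathbf q_3^b$, then $\Delta_2=\Delta_3$.

For a given color, let $j$ label the rings (6) of its up and down quarks.

Away from the rings, second order perturbation theory applies to Eq. (4). Each quark has a principal component with

$$Y=\sum_j\frac{\Delta_j^2}{2X_j},\qquad Z=1+\sum_j\frac{\Delta_j^2}{4X_j^2},$$

the sums running over its own rings. It also has one satellite per wave, with $Y=2X_j$ and $Z=\Delta_j^2/4X_j^2$. The satellites belong to the hole-like solutions and have distinct wave numbers, so they do not interfere. The integrand of $R_\alpha$ is therefore

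$$\kappa+\sum_j\left[\frac{\Delta_j^2}{2X_j}+\frac{\Delta_j^2}{4X_j^2}\big(\kappa+W(\kappa+2X_j)\big)\right].$$

Each term in the sum is the large-$|X_j|$ form of $\sum_\pm ZW(\kappa+Y)-\kappa$ for one wave. Close to a ring, only the waves resonant on it matter, and Eq. (7) applies. Matching the two regions, $R_\alpha-\kappa$ is a sum of one-ring integrals. An up ring and a down ring that coincide must be integrated together.

Three effects are omitted by this procedure.

1. Nonresonant waves shift $X$ and $Y$ near a ring by $O(h^2/\delta)$. The shift of $X$ translates the integration variable. The shift of $Y$ multiplies the integrated change of spectral weight, which is $O(h/\delta)$. The relative displacement of two coincident band edges is an exception and is kept below.
2. Two bands cross in a solid angle $O(h^2/\delta^2)$, where the integrand is $O(h)$. The tails of the crossing, such as $h^4/(X_iX_j^2)$, contribute at the same order up to logarithms.
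3. Resonances involving $m\ge2$ waves occupy a solid angle $O(h^m/\delta^m)$ and change the integrand by $O(h)$.

The remainder is thus $O(h^3/\delta^2)$ up to logarithms, while the terms we keep are $O(h^2/\delta)$.

**Single rings.** Let $X$ range over $[-X_2,X_1]$, and put $Y_i=X_i+\sqrt{X_i^2-\Delta^2}$. Then $Y$ covers $[-Y_2,-\Delta^2/Y_2]\cup[\Delta^2/Y_1,Y_1]$. For $\Delta^2/Y_2<\kappa<Y_2$, Eq. (8) gives

$$\begin{aligned}F&=\frac{\Delta^2}{4q}\int\frac{dY}{Y^2}\,W(\kappa+Y)-\kappa\\&=\kappa\,\frac{Y_1+Y_2-4q}{4q}+\frac{\Delta^2}{4q}\left[\ln\frac{Y_MY_1}{\kappa Y_2}-1-\frac{\kappa}{Y_M}\right],\end{aligned}$$

where $Y_M=\min(Y_1,4\delta+\kappa)$.

For $ud$ pairing $(X_1,X_2)=(q_+,q_-)$, and for $us$ pairing the two are interchanged. Using Eq. (2), to our accuracy,

$$F_3=\frac{\Delta_3^2}{4q}\Big[\ln\frac{4\delta}{\kappa}+2\eta-1\Big],\qquad F_2=\frac{\Delta_2^2}{4q}\Big[\ln\frac{2q_-}{\kappa}-2\eta-1\Big]. \tag{15}$$

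**Double rings.** By Eq. (6), an up ring and a down ring coincide in two cases.

- *Antipodal:* $\mathbf q_3^b=-\mathbf q_3^a$. Then $X_u=X_d$, for both red and green.
- *Parallel:* $\mathbf q_2^b=\mathbf q_3^a$. Then $X_u=-X_d$, for red only.

In both cases the two quasiparticle speeds vanish on the same curves $|X|=\Delta$. The product of weights behaves as $\Delta^2/(X^2-\Delta^2)$, and its integral diverges logarithmically. This is an angular analogue of the Hebel-Slichter singularity in nuclear relaxation [15].

The divergence is cut off by the small displacement $\zeta=X_d\mp X_u$ between the two edges, the upper sign referring to antipodal rings. We define

$$L=\Big\langle\ln\frac{8\Delta}{|\zeta|}\Big\rangle, \tag{16}$$

averaged along the rings concerned and over the thermal weight.

To find $\zeta$, one includes the energies $E_1$ and $E_3$ in Eq. (5). One also replaces each $\nu_A$ by $\nu_A-\sum'_j\Delta_j^2/2x_j$. The primed sum runs over the nonresonant waves, and is evaluated at $\mathbf n$ for the quark and at $-\mathbf n$ for its partner.

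With $k=\kappa/2\Delta$, the Appendix shows that an antipodal ring contributes $2F_3+\Delta^2\Phi/2q$ and a parallel ring contributes $F_2+F_3+\Delta^2\Psi/2q$, where

$$\begin{aligned}
\Phi&=2k(L-2)+2+2\ln k-(k+1)\ln(k+1)+(k-1)\ln(k-1), && k\ge1,\\
\Phi&=(1+k)L-2k-3\ln2+\tfrac12\big[(1+k)\ln(1+k)+(1-k)\ln(1-k)\big], && k\le1,\\
\Psi&=2k(L-2)+1+\ln2k-\operatorname{arcsinh}k-k\operatorname{arcsinh}(1/k).
\end{aligned} \tag{17}$$

The two branches of $\Phi$ agree at $k=1$.

The three colors together have $4P_3$ rings of type $ud$ and $2P_2$ of type $us$. Let $P_{\uparrow\downarrow}$ be the number of vectors in $\{\mathbf q_3\}$ whose antipode is also in that set. Let $P_{\uparrow\uparrow}$ be the number of vectors common to $\{\mathbf q_2\}$ and $\{\mathbf q_3\}$. Adding all the rings gives our main result:

$$\boxed{\begin{aligned}R=\kappa&+\frac{P_3\Delta_3^2}{3q}\Big[\ln\frac{4\delta}{\kappa}+2\eta-1\Big]+\frac{P_2\Delta_2^2}{6q}\Big[\ln\frac{2q_-}{\kappa}-2\eta-1\Big]\\&+\frac{\Delta_3^2}{3q}\Big[P_{\uparrow\downarrow}\Phi+\tfrac12P_{\uparrow\uparrow}\Psi\Big]\end{aligned}} \tag{18}$$

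Without double rings, the emissivity at this order does not depend on the directions of the wave vectors.

### D. Free quarks

Equation (18) requires $\kappa\gg\Delta^2/\delta$. At $\kappa=0$, the preceding integrals and those in the Appendix give the following contributions.

| Ring | Contribution to $R_\alpha$ | Principal shift $\sigma_j$ |
|---|---|---|
| single, $ud$ | $\frac{\Delta^2}{4q}\ln\frac{8q_+\delta}{\Delta^2}$ | $\Delta^2/2X_j$ |
| single, $us$ | $\frac{\Delta^2}{4q}\ln\frac{4q_-^2}{\Delta^2}$ | $\Delta^2/2X_j$ |
| antipodal | $\frac{\Delta^2}{2q}\big[\ln\frac{q_+\delta}{2\Delta^2}+L\big]$ | $\Delta^2/X_j$ |
| parallel | $\frac{\Delta^2}{4q}\ln\frac{8q_-\delta}{\Delta^2}$ | $0$ |

Away from the rings the principal components now contribute $(\sum_j\sigma_j)_+$, where $z_+=\max(z,0)$. This is not additive. One must therefore add to the entries of the table

$$\mathcal N_\alpha=\Big\langle\Big(\sum_j\sigma_j\Big)_+-\sum_j(\sigma_j)_+\Big\rangle . \tag{19}$$

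The integral converges, including at ring crossings. It is of order $\Delta^2/\delta$ and contains no logarithm of the gap.

As a check, take one $ud$ wave. There are two single rings, and

$$\mathcal N=-\frac1q\int_\delta^q\frac{\Delta^2\,d\xi}{2(\delta+\xi)}=-\frac{\Delta^2}{2q}\ln\frac{q_+}{2\delta}.$$

The total is $(\Delta^2/q)\ln(4\delta/\Delta)$. This reproduces the limit (14) of the exact formula, including the constant under the logarithm.

For the ansatz of Ref. [6], with $\mathbf q_2=\mathbf q_3$ and equal gaps, the table gives

$$R_r=\frac{\Delta^2}{4q}\ln\frac{64q_+q_-\delta^2}{\Delta^4},\qquad R_g=\frac{\Delta^2}{q}\ln\frac{4\delta}{\Delta},\qquad R_b=\frac{\Delta^2}{2q}\ln\frac{2q_-}{\Delta}.$$

Thus blue is the weakest channel at small gap as well.

### E. Centrosymmetric crystals

Suppose that both sets of wave vectors are invariant under inversion. The shifts due to the $\Delta_3$ waves are then equal for the two quarks and cancel in $\zeta$. What remains is the shift of $u_r$ by the strange quark:

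$$\zeta=E_1+E_3\mp\frac{\Delta_2^2}{4\delta}\sum_{a=1}^{P_2}\frac1{1-(\mathbf q_2^a\cdot\mathbf n/\delta)^2}. \tag{20}$$

The upper sign is for red and the lower for green.

**Three flavors.** In CubeX each set has $P=4$ vectors forming a rectangle, and together they point to the corners of a cube. In 2Cube45z each set is a cube, $P=8$, and the two cubes are rotated by $45^\circ$ about a fourfold axis [5]. Both structures satisfy our assumptions, with $P_{\uparrow\downarrow}=P$ and $P_{\uparrow\uparrow}=0$. For equal gaps Eq. (18) becomes

$$R=\kappa+\frac{P\Delta^2}{3q}\Big[\frac32\ln\frac\delta\kappa+0.627+\Phi(k,L)\Big]. \tag{21}$$

For $T\ll\Delta^2/\delta$, Eq. (20) gives $L=\ln(\delta/\Delta)+O(1)$, where the constant is an average around one ring. For CubeX the Appendix gives $L\simeq\ln(3.8\,\delta/\Delta)$. The two limits of interest are

$$\frac R\kappa\simeq1+\frac{P\Delta}{3q}(L-2)\quad(\Delta\ll\kappa),\qquad\qquad R\simeq\frac{4P}{3}\,\frac{\Delta^2}{q}\ln\frac\delta\Delta\quad(\kappa=0). \tag{22}$$

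The second holds to logarithmic accuracy. The first shows that these crystals radiate more than unpaired matter, and that the excess is of first order in the gap.

**Two flavors.** For $\Delta_2=0$ the edges coincide to all orders in $\Delta_3$. Indeed $\Delta_3(\mathbf r)$ is real. Up to an irrelevant sign of the gap and a common momentum shift, the down and up blocks of Eq. (4) are $H_0-\delta$ and $H_0+\delta$, with

$$H_0=-i\sigma_3\partial_s+\Delta_3(\mathbf r)\sigma_1.$$

Since $\sigma_2H_0\sigma_2=-H_0$, their spectra are mirror images. Only the thermal term survives in $\zeta$, and $L=\ln(\Delta/T)+O(1)$. Equations (10), (17) and (18) give

$$\varepsilon_\nu=\frac{457\pi}{840}G^2\mu^2T^6\left\{\frac{P_3\Delta}{6q}\Big[\kappa+2\Delta+(\kappa-2\Delta)_+\Big]\ln\frac\Delta T+\text{const}\right\}. \tag{23}$$

In the limit $\mu\to\infty$, a pure $T^6$ law therefore fails for the strip and for the cube of Ref. [4].

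## IV. Specific heat

The quark specific heat is $C=(\mu^2T/3)\sum_A\langle\overline{\rho_A(s,s;0)}\rangle$. It involves one propagator at a time, so coincident up and down edges have no special effect.

We expand the retarded propagator to second order in the gaps. Cross terms between different waves oscillate in space and average to zero, leaving

$$\overline{\rho_A}=1+\mathrm{Re}\sum_j\frac{\Delta_j^2}{2(x_j+i0)^2},\qquad \Big\langle\frac1{(x_j+i0)^2}\Big\rangle=-\frac1{q^2-\delta^2}.$$

Each wave acts on four of the nine species. To this order,

$$C=3\mu^2T\left[1-\frac29\,\frac{P_2\Delta_2^2+P_3\Delta_3^2}{q^2-\delta^2}\right]. \tag{24}$$

Pairing thus lowers the specific heat, by an amount independent of the directions of the wave vectors.

## V. Role of $1/\mu$ corrections

Corrections in $1/\mu$ make $\Delta_2$ smaller than $\Delta_3$ and can lead to the two-flavor phase LOFF2s [16]. Our formulas already cover that case. These corrections also displace the coincident edges, which matters because $L$ depends logarithmically on the displacement.

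At finite $\mu$, the direction that enters $X$ is that of the relative momentum $\mathbf P$ of the pair. On an antipodal ring $\mathbf P_d=\mathbf p_d-\mathbf q$ and $\mathbf P_u=\mathbf p_u+\mathbf q$, so that $\mathbf P_d-\mathbf P_u=\mathbf p_e-2\mathbf q$. The displacement acquires the term

$$\zeta_\mu=-\mathbf q\cdot(\hat{\mathbf P}_d-\hat{\mathbf P}_u)=\frac{2q_\perp^2-\mathbf q_\perp\cdot\mathbf p_{e\perp}}{\mu}\;\longrightarrow\;\frac{2(q^2-\delta^2)}{\mu}. \tag{25}$$

Here $\perp$ refers to $\mathbf n$. The last step uses $q_\perp^2=q^2-\delta^2$ on the ring and $p_{e\perp}=O(\sqrt{h\delta})$ at the edges.

This term is to be added to Eq. (20). The law (23) holds for $\zeta_\mu\ll T\ll\Delta$. At lower temperature the $T^6$ scaling is restored, with $L=\ln(8\Delta/\zeta_\mu)$ in the two-flavor case.

For $\delta=17.5$ MeV and $\mu=500$ MeV one has $\zeta_\mu\simeq0.5$ MeV. In an aged star the logarithm therefore enhances the coefficient of $T^6$ and does not alter the temperature dependence.

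## VI. Cooling by neutrino emission

Consider an isothermal star with total heat capacity $\gamma T$, whose luminosity is dominated by a quark core of volume $V$. When $R$ does not depend on $T$, the equation $\gamma T\dot T=-V\varepsilon_\nu$ gives at late times

$$T(t)=\left[\frac{210\,\gamma}{457\pi\,G^2\mu^2VR\,t}\right]^{1/4}. \tag{26}$$

For CubeX and 2Cube45z with $\Delta\ll\kappa$, the change in $\gamma$ is of second order in the gap, while the change in $R$ is of first order. At equal age,

$$\frac{T_{\rm crystal}}{T_{\rm unpaired}}\simeq1-\frac{P\Delta}{12q}(L-2). \tag{27}$$

A weakly paired crystalline core therefore cools faster than an unpaired one.

For the single-wave LOFF2s model of Ref. [6] no expansion is needed. With $\delta=17.5$ MeV and $\Delta_3=7$ MeV one has $\mathsf K=1.651$ and $\mathsf E=1.496$. Equation (13) gives

$$R_r=R_g=5.5\ {\rm MeV}+0.80\,\kappa,\qquad R_b=\kappa. \tag{28}$$

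Each paired color radiates more than the unpaired blue one as long as $\kappa\lesssim27$ MeV. This includes the value $\kappa\simeq15$ MeV that corresponds to $\alpha_s=1$. Here too the ordering is opposite to that stated in Ref. [6].

## VII. Conclusions

We have expressed the direct Urca emissivity of any LOFF condensate through Eq. (10), and evaluated it through second order in the gaps for an arbitrary number of plane waves. The results support the rapid cooling predicted in Ref. [6] and extend it to the crystals favored in Ref. [5]. The emission comes mainly from quarks involved in $ud$ pairing, and in centrosymmetric crystals it is enhanced by coincident band edges.

Three limitations remain.

- The expansion (18) needs gaps small compared with $q-\delta$ and with the detuning between neighboring rings. The gaps estimated in Ref. [5] are larger than this. At those values Eq. (10) must be integrated numerically, which we have not done.
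- We used the bare weak vertex. For $\Delta_2\ne0$ the current also couples to fluctuations of the $ds$ pair field, which can contribute at order $\Delta_2^2$. For $\Delta_2=0$ there is no such coupling, because scalar color-antisymmetric $uu$ and $dd$ pairs vanish.
- Cabibbo-suppressed strange decays add to $R$ a term of order $2\mu_e\tan^2\theta_c$. They should be included when $R$ is only a few MeV.

## Appendix: Double ring integrals

In both cases below $X=X_d$ runs over $[-q_-,q_+]$ with measure $dX/2q$. We write

$$W(\lambda)=\lambda+(-\lambda)_+-\lambda\,\theta(\lambda-2\mu_e)$$

and call the three pieces the linear part, the lower cut and the upper cut. Terms of order $h^3$ are dropped.

At a distance $v$ from the outer of two displaced edges, the total weight is $\Delta/[2\sqrt{v(v+|\zeta|)}]$. Its integral up to $v_0\gg|\zeta|$ is $(\Delta/2)\ln(4v_0/|\zeta|)$. The displacement is therefore equivalent to setting $\zeta=0$ and imposing

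$$|X|-\Delta>|\zeta|/4=2\Delta e^{-L}. \tag{A1}$$

With this cutoff, for large $X_0$,

$$\int_{-X_0}^{X_0}dX\Big[\frac{X^2}{w^2}\,\theta(|X|-\Delta)-1\Big]=\Delta(L-2). \tag{A2}$$

### 1. Antipodal rings

Outside the band the integrand of Eq. (11) is

$$\sum_\pm Z_\pm^2\,W(\kappa+2Y_\pm)+\frac{\Delta^2}{2w^2}\,W(\kappa+2X).$$

By Eq. (8) the linear part is $(\kappa X^2+2\Delta^2X)/w^2$. After subtracting $\kappa$, its integral over $X$ is $\kappa\Delta(L-2)+2\Delta^2\ln(q_+/q_-)$.

The upper cut acts on the second term for $X>2\delta$ and gives $-\Delta^2\ln(q_+/2\delta)$.

For the lower cut, put $Y=-\Delta\tau$ in the first term, where $Z^2|dX|=\Delta\,d\tau/(2\tau^2|1-\tau^2|)$. Put $X=-\Delta z$ in the second. The result is $\Delta^2J$, with

$$J=\int_k^\infty\frac{(\tau-k)\,d\tau}{\tau^2|1-\tau^2|}+\int_{\max(1,k)}^{q_-/\Delta}\frac{(z-k)\,dz}{z^2-1}.$$

For $k<1$, the cutoff (A1) means $|\tau-1|>2e^{-L/2}$ and $z-1>2e^{-L}$. Partial fractions give

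$$\begin{aligned}J&=\ln\frac{kq_-}{\Delta}+1-(k+1)\ln(k+1)+(k-1)\ln(k-1), && k\ge1,\\ J&=\ln\frac{q_-}{8k\Delta}+2k-1+(1-k)L+\tfrac12\big[(1+k)\ln(1+k)+(1-k)\ln(1-k)\big], && k\le1.\end{aligned}$$

We add the three pieces and subtract the two single-ring terms, $4qF_3=\Delta^2[\ln(2q_+\delta/kq_-\Delta)-1]$. This leaves

$$\Phi=2k(L-2)+J+\ln\frac{k\Delta}{q_-}+1,$$

which is Eq. (17).

At $\kappa=0$ the $\tau$ integral starts at $\Delta/2q_-$, and $J=\ln(q_-^2/4\Delta^2)+L$. This gives the entry in the table.

### 2. Parallel rings

Now $Y_d+Y_u$ equals $0$ or $\pm2w$, and the integrand is

$$\kappa\Big(1+\frac{\Delta^2}{2w^2}\Big)+\frac{\Delta^2}{4w^2}\big[W(\kappa+2w)+W(\kappa-2w)\big].$$

The linear part gives $\kappa\Delta(L-2)$ by Eq. (A2). The two cuts add $\Delta^2(2w-\kappa)/4w^2$ for $\kappa/2<w<2\delta$, and they cancel at larger $w$.

With $\omega=w/\Delta$, each side of the ring contributes

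$$\frac{\Delta^2}2\int_k^{\omega_0}\frac{(\omega-k)\,d\omega}{\omega\sqrt{1+\omega^2}}=\frac{\Delta^2}2\Big[\ln2\omega_0-\operatorname{arcsinh}k-k\operatorname{arcsinh}\frac1k\Big].$$

Here $\omega_0=2\delta/\Delta$ for $X>0$ and $\omega_0=q_-/\Delta$ for $X<0$. Subtracting

$$2q(F_2+F_3)=\Delta^2\Big[\tfrac12\ln\frac{8q_-\delta}{\Delta^2}-\ln2k-1\Big]$$

gives $\Psi$. Setting $k=0$ before the subtraction gives the entry in the table.

### 3. The logarithm for CubeX

On a ring of $\{\mathbf q_3\}$ with azimuth $\varphi$, the four values of $\mathbf q_2^a\cdot\mathbf n/\delta$ are $\pm c_1$ and $\pm c_2$, where

$$c_{1,2}=\frac13+\frac{2\sqrt2}{3}\sqrt{\eta^2-1}\,\cos\Big(\varphi\pm\frac\pi3\Big).$$

For negligible $T$ and $\zeta_\mu$, Eq. (20) becomes

$$|\zeta|=\frac{\Delta^2}{2\delta}\,\frac{2-c_1^2-c_2^2}{(1-c_1^2)(1-c_2^2)}.$$

The numerator equals $1.192-0.417\cos\varphi+0.390\cos^2\varphi$. We factorize numerator and denominator and use Jensen's formula,

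$$\langle\ln|c-\cos\varphi|\rangle=\ln\tfrac12\big|c+\sqrt{c^2-1}\big|,$$

taking the root of larger modulus. The geometric means are $1.352$ for the numerator and $0.319$ for the denominator. Hence the geometric mean of $|\zeta|$ is $2.12\,\Delta^2/\delta$, and $L\simeq\ln(3.8\,\delta/\Delta)$.
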